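\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\1}{\boldsymbol{1}}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\newcommand{\norm}[1]{\lVert{#1}\rVert}

\title{Bounding the Critical Threshold Value\\ by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The critical threshold value $\alpha$ of a simple game is the least number for which some nonnegative payoff gives every winning coalition at least~$1$ and every losing coalition at most~$\alpha$. Hof, Kern, Kurz, Pashkovich and Paulusma proved the conjecture of Freixas and Kurz that $\alpha\le n/4$ for all games with $n$ players, using the minimum-norm point of a polyhedron. We prove this with one exchange of coalitions and one double count, without any convexity. The same two steps give the fractional strengthening due to these authors. For complete simple games we shorten their proof of $\alpha\le\sqrt n\ln n$ and improve the bound to $2\sqrt n-1$, which confirms a second conjecture of Freixas and Kurz.
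\end{abstract}

\section{Introduction}

In cooperative game theory, a voting rule is modelled by recording which groups of voters can pass a proposal. A \emph{simple game} consists of a set $N$ of $n$ \emph{players} and a partition of the subsets of $N$, called \emph{coalitions}, into a family $\W$ of \emph{winning} and a family $\Lo$ of \emph{losing} coalitions. We require that $N$ wins, that $\varnothing$ loses, and that no losing coalition contains a winning one; see~\cite{TZ} for background. A \emph{payoff} is a vector $p\in\R^N_+$, and we write $p(S)=\sum_{i\in S}p_i$. If some payoff satisfies $p(S)\ge1$ exactly for the winning coalitions $S$, we have a \emph{weighted voting game}.

Such a payoff need not exist. The \emph{critical threshold value}, which goes back to Gvozdeva, Hemaspaandra and Slinko~\cite{GHS}, measures how close one can come:
\[
\alpha=\min_{p\in Q}\,\max_{L\in\Lo}\,p(L),\qquad\text{where}\quad
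Q=\{p\in\R^N_+\mid p(W)\ge1\text{ for all }W\in\W\}.
\]
The weighted voting games are those with $\alpha<1$. At the other extreme, $\alpha$ can grow linearly with $n$~\cite{GHS,FK}.

\begin{example}
Split an even number $n$ of players into pairs, and let a coalition win if it contains one of these pairs. Given $p\in Q$, take from each pair a player who receives at least $1/2$. These players form a losing coalition, so $\alpha\ge n/4$.
\end{example}

Freixas and Kurz~\cite{FK} conjectured that this example is extremal.

\begin{conjecture}[\cite{FK}, as stated and proved in~\cite{HKKPP}]\label{conj}
Every simple game with $n$ players has $\alpha\le n/4$.
\end{conjecture}

\subsubsection*{Our Results.}
In Section~\ref{sec_proof} we give a counting proof of Conjecture~\ref{conj}. We choose $k$ losing coalitions whose pairwise unions have the largest total size, and pay each player the fraction of these coalitions from which that player is absent. We then repeat the argument with vectors in place of sets to obtain the stronger theorem of~\cite{HKKPP} in full.

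In Section~\ref{sec_complete} we show that $\alpha\le2\sqrt n-1$ for complete simple games. The order $\sqrt n$ was conjectured in~\cite{FK} and left open in~\cite{HKKPP}, and we know of no earlier proof. In Section~\ref{sec_algo} we discuss how to find good payoffs. A greedy rule leads there to an independent proof of Conjecture~\ref{conj}. None of our proofs relies on a cited result.

\medskip\noindent
{\bf Related Work.}
Freixas and Kurz~\cite{FK} proved the bound $n/3$, and Hof, Kern, Kurz and Paulusma~\cite{HKKP} reached $2n/7$ by means of matching theory. The bound $n/4$ first appeared in a note of Pashkovich~\cite{P}, whose argument was inspired by Abdi, Cornu\'ejols and Lee~\cite{ACL} and became part of~\cite{HKKPP}. It is the simplest proof we know of in the literature, and it has four steps:
\begin{enumerate}
\item the complement of a losing coalition has its characteristic vector $q$ in $Q$;
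\item $Q$ contains a point $p^\star$ of least Euclidean norm;
\item this point satisfies the projection inequality $\ip{p^\star}{q}\ge\ip{p^\star}{p^\star}$ for all $q\in Q$;
\item hence $\ip{p^\star}{\1-q}\le\sum_i p_i^\star(1-p_i^\star)\le n/4$.
\end{enumerate}
Step~3 is left to the reader in~\cite{HKKPP,P}. One can replace Steps~2 and~3 by the minimax theorem, which allows us to answer $q$ by $p=q$, but this only moves the work into a stronger theorem.

That proof is already short, and our gain lies in the tools needed more than in the number of lines. The elementary Steps~1 and~4 have counterparts below. The two analytic steps disappear: we maximize over a finite set and compare two integers.

The devices we use are classical. The double count is the one behind Plotkin's bound for binary codes~\cite{Pl}. The quantity we optimize is, up to sign and an additive constant, Rosenthal's potential~\cite{R} for a congestion game with linear costs. For an additive analogue of $\alpha$, see the recent work of Einy and Haimanko~\cite{EH}.

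\section{A Counting Proof of the Conjecture}\label{sec_proof}

\begin{theorem}[\cite{HKKPP,P}]\label{thm_main}
Every simple game with $n$ players has $\alpha\le n/4$.
\end{theorem}

\begin{proof}
Fix $k\ge2$ and choose losing coalitions $L_1,\dots,L_k$, not necessarily distinct, that maximize $\sum_{a<b}|L_a\cup L_b|$. Let $m_i$ be the number of indices $b$ with $i\notin L_b$, so that $m(S)=\sum_b|S\setminus L_b|$ for every coalition $S$. A winning coalition $W$ is contained in no $L_b$, and hence $m(W)\ge k$.

Let $L$ be losing. Exchanging $L_a$ for $L$ cannot increase the maximized sum. Since $|S\cup L_b|=|S\setminus L_b|+|L_b|$, this says that
\[
\sum_{b:\,b\ne a}|L\setminus L_b|\ \le\ \sum_{b:\,b\ne a}|L_a\setminus L_b|\,.
\]
Add these inequalities for $a=1,\dots,k$. On the left, every $b$ occurs $k-1$ times. On the right, player $i$ is counted for $k-m_i$ choices of $a$ and $m_i$ choices of $b$. So
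\begin{equation}\label{eq_count}
(k-1)\,m(L)\ \le\ \sum_{i\in N}m_i(k-m_i)\ \le\ \frac{nk^2}{4}\,.
\end{equation}
The payoff $m/k$ therefore shows that $\alpha\le\frac{k}{k-1}\cdot\frac n4$. As $k$ is arbitrary, $\alpha\le n/4$. \qed
\end{proof}

Since $m_i(k-m_i)$ is an integer, we may replace $k^2/4$ in~\eqref{eq_count} by $\lfloor k^2/4\rfloor$. The cases $k=3$ and $k=7$ then give exactly the earlier bounds $n/3$ and $2n/7$.

To see the relation to~\cite{HKKPP}, note that our coalitions minimize $\sum_i m_i(m_i-1)$. This is the squared norm of $m$ without the terms that pair a coalition with itself. Dropping those terms makes the objective affine in each coalition separately. That is why a single exchange suffices and no projection inequality is needed.

The strengthening in~\cite{HKKPP} allows any $q\in Q$ in place of the complement of a losing coalition. The exchange and the count carry over unchanged, with compactness in place of finiteness. We write $\ip{\cdot}{\cdot}$ for the scalar product, $\norm{\cdot}$ for the Euclidean norm and $\1$ for the all-ones vector.

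\begin{theorem}[\cite{HKKPP,P}]\label{thm_strong}
Every simple game with $n$ players satisfies
\[
\min_{p\in Q}\,\max_{q\in Q}\,\ip{p}{\1-q}\le n/4\,.
\]
\end{theorem}

\begin{proof}
Truncating the coordinates of $q\in Q$ at $1$ keeps $q$ in $Q$ and does not decrease $\ip{p}{\1-q}$. So we need only consider $q$ in the polytope $K=Q\cap[0,1]^N$. For $k\ge2$, choose $q^1,\dots,q^k\in K$ minimizing $\sum_{a\ne b}\ip{q^a}{q^b}$, and let $m=\sum_a q^a$. Exchanging $q^a$ for any $q\in K$ gives the first inequality in
\[
\ip{m-q^a}{\1-q}\ \le\ \ip{m-q^a}{\1-q^a}\ \le\ \ip{m}{\1-q^a}\,,
\]
and the second holds as $q^a\in[0,1]^N$. Summing over $a$, we get
\[
(k-1)\ip{m}{\1-q}\ \le\ \ip{m}{k\1-m}\ \le\ nk^2/4\,.
\]
Thus $p^k=m/k\in K$ satisfies $\ip{p^k}{\1-q}\le\frac{k}{k-1}\cdot\frac n4$ for all $q\in K$, and any limit point $p$ of the sequence $(p^k)$ is as required. \qed
\end{proof}

The statement in~\cite{HKKPP} also names a payoff that meets the bound. We had no need for this payoff, but it is the one just constructed.

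\begin{corollary}[\cite{HKKPP,P}]
The point $p^\star$ of least norm in $Q$ satisfies $\ip{p^\star}{\1-q}\le n/4$ for all $q\in Q$.
\end{corollary}

\begin{proof}
For $q\in K$, comparing the tuple $(q^1,\dots,q^k)$ above with $(q,\dots,q)$ gives
\[
\norm{m}^2=\sum_{a\ne b}\ip{q^a}{q^b}+\sum_a\norm{q^a}^2\le k^2\norm{q}^2+kn\,.
\]
So $\norm{p^k}^2\le\norm{q}^2+n/k$. The limit point $p$ therefore has least norm in $K$, and by truncation also in $Q$. There is only one such point, since the midpoint of two would have smaller norm. Hence $p=p^\star$. \qed
\end{proof}

\section{Complete Simple Games}\label{sec_complete}

A simple game is \emph{complete} if its players can be numbered $1,\dots,n$ so that a winning coalition stays winning whenever a member is replaced by a non-member with a smaller number. For these games, the bound $\sqrt n\ln n$ was obtained in~\cite{HKKP,HKKPP}. From that proof we borrow the split of the winning coalitions at size $\sqrt n$ and the replacement argument. The logarithm arises there from a payoff with many different values. Two values turn out to be enough.

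\begin{theorem}\label{thm_complete}
Every complete simple game with $n$ players has $\alpha\le2\sqrt n-1$.
\end{theorem}

\begin{proof}
Call a coalition \emph{small} if it has at most $\sqrt n$ players. Choose a small winning coalition $W_0$ for which $j=\min W_0$ is as large as possible. If no small coalition wins, put $j=0$. Let $p_i=1$ for $i\le j$ and $p_i=1/\sqrt n$ for $i>j$.

Every small winning coalition contains a player $i\le j$. Every other winning coalition has more than $\sqrt n$ players, each receiving at least $1/\sqrt n$. So $p\in Q$.

If $j\ge1$, then $W_0\subseteq\{j,\dots,n\}$. Any set of $|W_0|$ players in $\{1,\dots,j\}$ thus arises from $W_0$ by replacing players with players of smaller number, and so it wins. Hence a losing coalition $L$ has at most $\sqrt n-1$ players in $\{1,\dots,j\}$, which is also true if $j=0$. Its other players receive at most $n/\sqrt n$ in total, so $p(L)\le2\sqrt n-1$. \qed
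\end{proof}

By the examples in~\cite{FK}, this is best possible up to a constant factor.

\section{Algorithmic Aspects}\label{sec_algo}

Suppose that an oracle returns a losing coalition maximizing $p(L)$ for any given payoff $p$. The proof of Theorem~\ref{thm_main} only uses that no single exchange increases $\sum_{a<b}|L_a\cup L_b|$. An improving exchange, if there is one, can be found with $k$ oracle calls, and the sum is an integer between $0$ and $n\binom k2$. So $O(nk^3)$ calls produce a payoff in $Q$ that gives no losing coalition more than $\frac{k}{k-1}\cdot\frac n4$.

One can also choose the coalitions greedily and never exchange them. The resulting estimate converges much more slowly, but its proof uses no quadratic objective at all. We take the weights $1,\frac12,\frac13,\dots$ from Thiele's sequential election method~\cite{T}, and the accounting resembles that for greedy set cover~\cite{L}.

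Start with $d_i=1$ for every player $i$. In round $t=0,1,2,\dots$, set $p^t_i=1/d_i$, choose a losing coalition $L_t$ maximizing $p^t(L_t)$, and increase $d_i$ by $1$ for all $i\in L_t$. Put $r_t=p^t(L_t)/\min_{W\in\W}p^t(W)$. Scaling $p^t$ shows that $\alpha\le r_t$.

\begin{proposition}
The greedy rule satisfies $\inf_t r_t\le n/4$.
\end{proposition}

\begin{proof}
Let $r=\inf_t r_t$, and let $W$ be a winning coalition with $w$ players. Each round increases $d(W)$ by at most $w-1\le w^2/4$. At the start of round $t$ we thus have $d(W)\le w+tw^2/4\le w^2(t+4)/4$. By the inequality of the arithmetic and harmonic means, $p^t(W)\ge w^2/d(W)\ge4/(t+4)$. Hence $p^t(L_t)\ge4r/(t+4)$.

In the rounds in which a player is chosen, that player contributes $1,\frac12,\frac13,\dots$ in turn to $p^t(L_t)$. So for every $T\ge1$,
\[
4r\sum_{t=0}^{T-1}\frac1{t+4}\ \le\ \sum_{t=0}^{T-1}p^t(L_t)\ \le\ n\sum_{t=1}^{T}\frac1t\,.
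\]
The two harmonic sums tend to infinity and differ by less than $2$, so $4r\le n$. \qed
\end{proof}

\section{Conclusions}

The bound $\alpha\le n/4$ follows from an exchange and a double count among finitely many losing coalitions, and a payoff with two values gives the right order of $\alpha$ for complete simple games. We have not determined the best constant in Theorem~\ref{thm_complete}. For odd $n$, Freixas and Kurz~\cite{FK} conjectured the slightly sharper general bound $\lfloor n^2/4\rfloor/n$, which is proved neither in~\cite{HKKPP} nor here.

\begin{thebibliography}{99}

\bibitem{ACL}
A.~Abdi, G.~Cornu\'ejols, and D.~Lee.
Identically self-blocking clutters.
In {\em Proc. IPCO 2019}, LNCS 11480, pages 1--12, 2019.

\bibitem{EH}
E.~Einy and O.~Haimanko.
Large player classes and approximately weighted voting.
arXiv:2610.08968, 2026.

\bibitem{FK}
J.~Freixas and S.~Kurz.
On $\alpha$-roughly weighted games.
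{\em International Journal of Game Theory}, 43(3):659--692, 2014.

\bibitem{GHS}
T.~Gvozdeva, L.~A. Hemaspaandra, and A.~Slinko.
Three hierarchies of simple games parameterized by ``resource'' parameters.
{\em International Journal of Game Theory}, 42(1):1--17, 2013.

\bibitem{HKKPP}
F.~Hof, W.~Kern, S.~Kurz, K.~Pashkovich, and D.~Paulusma.
Simple games versus weighted voting games: bounding the critical threshold value.
{\em Social Choice and Welfare}, 54(4):609--621, 2020. We refer to the version arXiv:1810.08841.

\bibitem{HKKP}
F.~Hof, W.~Kern, S.~Kurz, and D.~Paulusma.
Simple games versus weighted voting games.
In {\em Proc. SAGT 2018}, LNCS 11059, pages 69--81, 2018.

\bibitem{L}
L.~Lov\'asz.
On the ratio of optimal integral and fractional covers.
{\em Discrete Mathematics}, 13:383--390, 1975.

\bibitem{P}
K.~Pashkovich.
On critical threshold value for simple games.
arXiv:1806.03170, 2018.

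\bibitem{Pl}
M.~Plotkin.
Binary codes with specified minimum distance.
{\em IRE Transactions on Information Theory}, 6:445--450, 1960.

\bibitem{R}
R.~W. Rosenthal.
A class of games possessing pure-strategy Nash equilibria.
{\em International Journal of Game Theory}, 2:65--67, 1973.

\bibitem{TZ}
A.~D. Taylor and W.~S. Zwicker.
{\em Simple Games: Desirability Relations, Trading, Pseudoweightings}.
Princeton University Press, 1999.

\bibitem{T}
T.~N. Thiele.
Om flerfoldsvalg.
{\em Oversigt over det Kongelige Danske Videnskabernes Selskabs Forhandlinger}, pages 415--441, 1895.

\end{thebibliography}

\end{document}
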